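\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pn}{\vec P_n}
\newcommand{\ram}{\hat R(\vec P_n,r)}

\begin{document}

\title{Size-Ramsey numbers of a directed path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ram$ be the least number of edges in an oriented graph that contains a monochromatic directed path on $n$ vertices however its edges are coloured with $r$ colours. The order of this function was known for two colours but for no $r\ge3$. We show that $\ram=\Theta(n^{2r-2}(\log n)^{2/r})$ for every fixed $r\ge 3$, improving both the upper and the lower bound. We also find the leading constant for many colours: it is asymptotic to $r/(2e)$, and it is attained by random tournaments.
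\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is a directed graph without loops in which any two vertices are joined by at most one edge. Let $\Pn$ be the directed path on $n$ vertices. We write $G\to(\Pn)_r$ if $G$ has a monochromatic copy of $\Pn$ under every colouring of its edges with $r$ colours. The \emph{oriented size-Ramsey number} of the path is
\[
\ram=\min\{|E(G)| : G\text{ is an oriented graph and }G\to(\Pn)_r\}.
\]

Paths have been the main test case for size-Ramsey numbers since Beck~\cite{Beck} proved that the two-colour size-Ramsey number of the undirected path is linear. Much effort has gone into the leading constant, which lies between $3.75$~\cite{BD} and $74$~\cite{DP}. For $r$ colours the constant has order $r^2\log r$~\cite{BLiS}. Dudek, Khoeini and Pra\l{}at~\cite{DKP} studied cycles versus a path. Their upper bounds combine a random host graph with a depth-first search argument that goes back to Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

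The subject of~\cite{BKS} is the directed path, for which even the order of magnitude is delicate. It is proved there that, for fixed $r\ge2$,
\[
\Omega\left(\frac{n^{2r-2}(\log n)^{1/(r-1)}}{(\log\log n)^{(r+1)/(r-1)}}\right)\le\ram\le O\left(n^{2r-2}(\log n)^2\right).
\]
Buci\'c, Letzter and Sudakov~\cite{BLS} reduced the upper bound to $O(n^{2r-2}\log n)$. Letzter and Sudakov~\cite{LS} raised the lower bound to $\Omega(n^{2r-2}(\log n)^{1/(r-1)})$. To our knowledge these are the best previous bounds. They agree only for $r=2$. We show that neither is the truth for any larger $r$.

\begin{theorem}\label{thm:order}
For every fixed $r\ge3$,
\[
\ram=\Theta\left(n^{2r-2}(\log n)^{2/r}\right).
\]
\end{theorem}

When the number of colours is large, we also obtain the leading constant.

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there is $r_0$ such that, for every $r\ge r_0$ and all sufficiently large $n$,
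\[
(1-\eps)\frac{r}{2e}\,n^{2r-2}(\log n)^{2/r}\le\ram\le(1+\eps)\frac{r}{2e}\,n^{2r-2}(\log n)^{2/r}.
\]
\end{theorem}

Both upper bounds come from a random tournament, which is therefore an asymptotically optimal host as $r$ grows. We do not determine the constant for any individual~$r$.

The proofs identify colourings without a long monochromatic path with placements of the vertices in an $r$-dimensional grid. In a placement of a random tournament, a typical point is comparable with only $O(\log n)$ nearby points. For large $r$, a set with this property cannot be much larger than a thin slab around a hyperplane, drawn in Gaussian coordinates. Conversely, every oriented graph with few enough edges can be placed in such a slab. Theorem~\ref{thm:order} is proved in Sections~\ref{sec:up1} and~\ref{sec:low}, and Theorem~\ref{thm:sharp} in Sections~\ref{sec:up2} and~\ref{sec:many}.

\section{Preliminaries}\label{sec:pre}

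The \emph{random tournament} $\T(N)$ is obtained by orienting each edge of $K_N$ uniformly and independently. An event holds \emph{a.a.s.}\ if its probability tends to $1$. We write $e(Y,X)$ for the number of edges directed from $Y$ to $X$, and $d(v)$ for the number of edges at $v$ in either direction. We use Chernoff's bound (see~\cite[Theorem~2.1]{JLR}) in the form
\[
\Prob(X\le \E X/2)\le\exp(-\E X/8)
\]
for a binomial random variable $X$.

For $x,y\in\R^r$ we write $x\le y$ if $x_i\le y_i$ for all $i$. The all-ones vector is $\one$, and $|x|$ and $|x|_1$ are the Euclidean and $\ell_1$ norms. Let $\varphi(x)=e^{-x^2/2}/\sqrt{2\pi}$. Logarithms are natural, and throughout
\[
\lambda=(\log n)^{1/r}.
\]
All other parameters are fixed before $n$ tends to infinity, and implicit constants may depend on them. The symbol $o_r(1)$ denotes a quantity that depends only on $r$ and tends to $0$ as $r\to\infty$.

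\smallskip

Both lower bounds use the following game. Vertices $u_1,\dots,u_j$ are chosen uniformly and independently from a set $V$ and kept hidden. A \emph{question} about $u_l$ is a function on $V$, and the \emph{answer} is its value at $u_l$. Questions are chosen using the earlier answers and fresh randomness. Let $U_l$ be the set of vertices consistent with all answers so far about $u_l$. By induction, given everything revealed, the hidden vertices are independent and $u_l$ is uniform in $U_l$.

If a question splits $U_l$ into nonempty parts of relative sizes $p_1,\dots,p_b$, then $U_l$ becomes the $i$th part with probability $p_i$. In conditional expectation, $1/|U_l|$ is multiplied by $b$ and $\log|U_l|$ drops by $\sum p_i\log(1/p_i)$. Since conditioning does not increase entropy, we obtain the following.

\begin{observation}\label{obs:game}
A question about $u_l$ with at most $b$ possible answers multiplies $\E(1/|U_l|)$ by at most $b$. It decreases $\E\log|U_l|$ by at most the entropy of the answer.
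\end{observation}

\section{Upper bounds---first approach}\label{sec:up1}

We begin by turning a colouring into a placement in the grid. The extremal forest below is a known device for proving the Gallai--Roy theorem; see~\cite{EK}.

\begin{lemma}\label{lem:levels}
Suppose that a tournament on $V$ is $r$-coloured with no monochromatic $\Pn$. Then there is an injective map $f=(f_1,\dots,f_r):V\to\{0,\dots,n-1\}^r$ with the following property. For every vertex $v$, colour $i$ and integer $p\le f_i(v)$, at most one edge $v\to u$ of colour $i$ has $f_i(u)=p$, and there is no such edge if $p=f_i(v)$.
\end{lemma}

\begin{proof}
Consider the spanning rooted forests whose edges have colour $i$ and point away from the roots. Choose one that maximizes the sum of the depths of the vertices, and let $f_i(v)<n$ be the depth of $v$.

Let $v\to u$ have colour $i$, with $f_i(u)\le f_i(v)$. If $u$ were not an ancestor of $v$, we could make $v$ the parent of $u$ and increase the sum. So $u$ is a proper ancestor of $v$, which gives the stated property. In particular, $f_i$ takes different values at the ends of an edge of colour $i$. Any two vertices are adjacent, so $f$ is injective.
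\end{proof}

\begin{lemma}\label{lem:det1}
Let $r\ge3$ and $1\le k\le n$ be integers. Let $G$ be a tournament in which $e(Y,X)>s^2/4$ for all disjoint sets with $|X|=|Y|=s\ge k$. If $G$ has more than $r(2n)^{r-1}(10k^{1/r}+16r)$ vertices, then $G\to(\Pn)_r$.
\end{lemma}

\begin{proof}
Suppose otherwise, and take $f$ from Lemma~\ref{lem:levels}. Let $m$ be the power of two with $n\le m<2n$. For each power of two $\ell\le m$, divide $\{0,\dots,m-1\}^r$ into cubes of side $\ell$, indexed by $\{0,\dots,m/\ell-1\}^r$. Call such a cube \emph{heavy} if it contains the images of at least $s_\ell=k+4r\ell$ vertices.

There are no heavy cubes of side $\ell$ whose indices $a,b$ satisfy $a_i<b_i$ for all $i$. Indeed, take sets $X$ and $Y$ of $s_\ell$ vertices from cubes $a$ and $b$, respectively. Each vertex of $Y$ sends at most $\ell$ edges of each colour to $X$. Hence $e(Y,X)\le r\ell s_\ell\le s_\ell^2/4$, contrary to the assumption. The index set is covered by at most $r(m/\ell)^{r-1}$ lines parallel to $\one$, so there are at most that many heavy cubes of side $\ell$.

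The cube of side $m$ is heavy. Let $\ell_0\le m$ be the power of two with $k^{1/r}\le\ell_0<2k^{1/r}$. Assign to each vertex the smallest heavy cube of side at least $\ell_0$ that contains its image. Since $f$ is injective, at most $rm^{r-1}\ell_0$ vertices are assigned a cube of side $\ell_0$. A vertex assigned a cube of side $2\ell$, where $\ell\ge\ell_0$, lies in a non-heavy one among its $2^r$ subcubes of side $\ell$. The number of these vertices is at most
\[
r\left(\frac m{2\ell}\right)^{r-1}2^rs_\ell=2rm^{r-1}\left(k\ell^{1-r}+4r\ell^{2-r}\right).
\]
As $r\ge3$, both terms decrease geometrically over $\ell=\ell_0,2\ell_0,\dots$. Summing and using $k\le\ell_0^r$, we find that $G$ has at most $rm^{r-1}(5\ell_0+16r)$ vertices, a contradiction.
\end{proof}

A first moment calculation now gives the upper bound in Theorem~\ref{thm:order}.

\begin{theorem}
Let $r\ge3$ and $N=\lceil31r2^rn^{r-1}\lambda\rceil$. Then a.a.s.\ $\T(N)\to(\Pn)_r$. Consequently, $\ram=O(n^{2r-2}\lambda^2)$.
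\end{theorem}

\begin{proof}
Let $k=\lceil48\log N\rceil$. The expected number of pairs $X,Y$ violating the hypothesis of Lemma~\ref{lem:det1} is at most
\[
\sum_{s\ge k}N^{2s}e^{-s^2/16}\le\sum_{s\ge k}N^{-s}=o(1).
\]
For large $n$ we have $k\le49r\log n$, and hence $k^{1/r}\le6\lambda$. So $N$ exceeds the bound in that lemma.
\end{proof}

\section{Upper bounds---second approach}\label{sec:up2}

To get the right constant we count comparable pairs instead of cubes. For $S\subseteq\Z^r$, let $p_L(S)$ be the number of pairs $(x,y)\in S^2$ with $0\le y_i-x_i\le L$ for all $i$.

\begin{lemma}\label{lem:pairs}
Let $N=N(n)$. A.a.s., if $\T(N)\not\to(\Pn)_r$, then there is a set $S\subseteq\{0,\dots,n-1\}^r$ of size $N$ such that
\begin{equation}\label{eq:pairs}
p_L(S)\le33rNL\qquad\text{for all }L\ge\log n.
\end{equation}
\end{lemma}

\begin{proof}
For an injective map $f$ from the vertex set to the grid, let $E_L(f)$ be the set of pairs $(u,v)$ with $u\ne v$ and $0\le f_i(v)-f_i(u)\le L$ for all $i$. Call such a pair \emph{reversed} if $v\to u$. If $|E_L(f)|\ge32rN\log n$, then the probability that at most a quarter of its pairs are reversed is at most $n^{-2rN}$. There are at most $n^{rN+1}$ different sets $E_L(f)$, so a.a.s.\ this happens for none of them.

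For the map in Lemma~\ref{lem:levels}, at most $rLN$ pairs of $E_L(f)$ are reversed. Thus $|E_L(f)|\le\max\{32rN\log n,\,4rLN\}$, and the image of $f$ satisfies~\eqref{eq:pairs}.
\end{proof}

The next lemma is proved by averaging over random chains, a familiar way of counting comparable pairs (see~\cite{NSS}). Our chains are straight lines in Gaussian coordinates.

\begin{lemma}\label{lem:gauss}
Let $\eps>0$, let $r$ be sufficiently large, and then let $n$ be sufficiently large. If $S\subseteq\{0,\dots,n-1\}^r$ has size $N$ and satisfies~\eqref{eq:pairs}, then $N<(1+\eps)\sqrt{r/e}\,n^{r-1}\lambda$.
\end{lemma}

\begin{proof}
We may assume that $N\ge n^2$. Put
\[
\rho=\int_{-r}^r\varphi,\qquad \Phi(x)=\frac1\rho\int_{-r}^x\varphi,\qquad w(z)=\rho^{-r}\prod_{i=1}^r\varphi(z_i),
\]
and let $\mu$ be the measure on $\R^r$ with density $w$. Let $A$ be the set of $z\in[-r,r)^r$ for which $(\lfloor n\Phi(z_i)\rfloor)_{i\le r}\in S$. Each point of $S$ contributes measure $n^{-r}$, so $\mu(A)=N/n^r$. Since $\Phi'\le1/2$, condition~\eqref{eq:pairs} gives, for $L\ge\log n$,
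\begin{equation}\label{eq:cont}
\iint_{y\ge0,\ |y|_1\le L/n}1_A(z)1_A(z+y)\,w(z)w(z+y)\,dy\,dz\le\frac{33rL}{n^r}\,\mu(A).
\end{equation}

\smallskip
\textbf{Step 1: most of $A$ is close to one surface.}
Fix a small $\delta>0$. Call a cube $\delta(a+[0,1]^r)$, where $a\in\Z^r$, \emph{heavy} if its intersection with $A$ has measure at least $\mu(A)/\log n$. The other cubes carry $o(\mu(A))$ of the measure of $A$. No two heavy cubes have indices with $a_i<b_i$ for all $i$, since otherwise~\eqref{eq:cont} with $L=2r^2n$ would give $N=O(n\log^2n)$.

Let $D$ be the set of points $z$ such that $z\le z'$ for some $z'$ in a heavy cube. This is a finite union of closed orthants. Every line whose direction has positive coordinates meets the polyhedral surface $\partial D$ exactly once.

Let $\theta$ be uniform in the simplex $\{\theta\ge0:|\theta|_1=1\}$. With probability at least $1-r^2\sqrt\delta$, all its coordinates are at least $\sqrt\delta$. Suppose that this holds and that $z$ is interior to a heavy cube. Then $z+\sqrt\delta\,\theta$ exceeds the top corner of that cube in every coordinate, so it lies outside $D$. Hence the line through $z$ in direction $\theta$ meets $\partial D$ within distance $\sqrt\delta$ of $z$.

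\smallskip
\textbf{Step 2: a random ray sees little of $A$.}
Put
\[
\ell=(33r^2\,r!\,\log n)^{1/r},\qquad \tau(z)=\frac\ell n\,w(z)^{-1/r}.
\]
Let $F_\theta(z)$ be the Lebesgue measure of $\{t\ge\tau(z):z+t\theta\in A\}$. Under the substitution $y=t\theta$, the element $dy$ equals $t^{r-1}dt/(r-1)!$ times the law of $\theta$. By Markov's inequality, the expected $\mu$-measure of the set of $z\in A$ with $F_\theta(z)>\tau(z)/r$ is therefore at most
\[
\iint_{y\ge0,\ |y|_1\ge\tau(z)}1_A(z)1_A(z+y)\,w(z)\,\frac{r!}{\tau(z)|y|_1^{r-1}}\,dy\,dz.
\]

Where $|y|_1\le(\log n)/n$, the last fraction is at most
\[
\frac{r!}{\tau(z)^r}=(1+o(1))\frac{r!\,n^r}{\ell^r}\,w(z+y).
\]
By~\eqref{eq:cont}, this range contributes at most $(1+o(1))\mu(A)/r$. Now let $L=2^i\log n$ with $i\ge1$. Where $L/(2n)<|y|_1\le L/n$, the fraction is $O(n^rL^{1-r})\,w(z+y)$, because $w=\Theta(1)$ on $A$. This range contributes $O(L^{2-r})\mu(A)$, and the sum over $i$ is $o(\mu(A))$.

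Let $A_\theta$ be the set of $z\in A$ that are interior to a heavy cube and satisfy $F_\theta(z)\le\tau(z)/r$. If $\min_i\theta_i<\sqrt\delta$, let $A_\theta$ be empty instead. We have shown that
\begin{equation}\label{eq:most}
\E\mu(A_\theta)\ge\left(1-1/r-r^2\sqrt\delta-o(1)\right)\mu(A).
\end{equation}

\smallskip
\textbf{Step 3: integration over the surface.}
Write each point of $\R^r$ as $z^*+t\theta$ with $z^*\in\partial D$. The volume element is $\langle\theta,\nu\rangle\,dz^*dt$, where $\nu$ is the outer unit normal and $dz^*$ is surface measure.

Fix $z^*$. By Step~1, at the points of $A_\theta$ on this line both $w$ and $\tau$ are within a factor $1+C_r\sqrt\delta$ of their values at $z^*$, where $C_r$ depends only on $r$. The part of $A_\theta$ following any one of its points $z$ on the line has $t$-measure at most $(1+1/r)\tau(z)$. Letting $z$ approach the lower end of $A_\theta$ on the line, we get
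\[
\mu(A_\theta)\le(1+1/r)(1+C_r\sqrt\delta)^2\,\frac\ell n\int_{\partial D}w^{1-1/r}\langle\theta,\nu\rangle\,dz^*.
\]

The integral is linear in $\theta$, and $\E\theta=\one/r$. Orthogonal projection from $\partial D$ onto $\one^\perp$ is a bijection with Jacobian $\langle\one,\nu\rangle/\sqrt r$, and it does not decrease $w$. So the expected value of the integral is at most
\[
\frac1{\sqrt r}\int_{\one^\perp}w^{1-1/r}=\frac{\rho^{1-r}}{\sqrt r}\left(1-\frac1r\right)^{-(r-1)/2}\le\rho^{1-r}\sqrt{\frac er}.
\]
We have $\rho^{1-r}=1+o_r(1)$ and, by Stirling's formula, $\ell=(1+o_r(1))r\lambda/e$. Take $\delta$ small in terms of $r$ and compare with~\eqref{eq:most}. For large $n$ this gives $N/n^r\le(1+o_r(1))\sqrt{r/e}\,\lambda/n$, as required.
\end{proof}

The two lemmas yield the next result. Since $\T(N)$ has fewer than $N^2/2$ edges, it implies the upper bound in Theorem~\ref{thm:sharp}.

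\begin{theorem}
Let $\eps>0$, let $r$ be sufficiently large, and let $N=\lceil(1+\eps)\sqrt{r/e}\,n^{r-1}\lambda\rceil$. Then a.a.s.\ $\T(N)\to(\Pn)_r$.
\end{theorem}

\section{Lower bounds}\label{sec:low}

Call a map $F$ from the vertices of an oriented graph to $\Z^r$ \emph{admissible} if no edge $u\to v$ has $F(v)\le F(u)$. Two subsets of $\Z^r$ are \emph{incomparable} if no point of one is comparable with a point of the other. A set of vertices is \emph{$t$-shallow} if it has a map to $\{1,\dots,t\}$ that strictly increases along every edge inside the set.

\begin{observation}\label{obs:adm}
\leavevmode
\begin{enumerate}[(i)]
\item If $G$ has an admissible map to $\{0,\dots,n-2\}^r$, then $G\not\to(\Pn)_r$.
\item Admissible maps of the parts of a vertex partition into pairwise incomparable sets combine to an admissible map of $G$.
\item A $t$-shallow set has an admissible map into any set of $t$ points.
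\end{enumerate}
\end{observation}

For (i), colour each edge by a coordinate that increases along it. Part (ii) is immediate. For (iii), list the $t$ points in nondecreasing order of coordinate sum.

As in~\cite{BKS,LS}, we split the host into acyclic sets and arrange them along an antichain. Those papers find larger acyclic sets in sparser graphs. Our gain comes from doing this while keeping all paths inside the set short.

\begin{lemma}\label{lem:shallow}
Let $G$ be an oriented graph on $N$ vertices, let $\delta=(2|E(G)|+N)/N^2$, and let $1\le t\le(\log N)/32$ be an integer. Then $G$ has a $t$-shallow set of size at least $t\delta^{-2/3}/16$.
\end{lemma}

\begin{proof}
Note that $\delta\le1$. Let $j=\lceil\delta^{-2/3}/8\rceil$, and play the game of Section~\ref{sec:pre} with hidden vertices $u_1,\dots,u_j$. There are $t$ rounds of $j$ steps. In the $i$th step of a round, draw $v$ uniformly from the current set $U_i$; we say that $v$ has \emph{type} $i$. Then ask, for every $l$, whether $u_l$ is equal to $v$, an in-neighbour of $v$, an out-neighbour of $v$, or none of these. Keep $v$ if $v\ne u_i$ and the answer is ``none'' for all $l\ne i$.

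Any later vertex of type $l$ stands in the same relation to $v$ as $u_l$ does. So the kept vertices are distinct, and kept vertices of different types are non-adjacent. Those of one type span no directed cycle, since the earliest vertex of a cycle would have both an in-neighbour and an out-neighbour among the later ones. There are at most $t$ vertices of each type. Hence the kept set is $t$-shallow, and it suffices to show that each $v$ is kept with probability at least $1/2$.

Let $l\ne i$. Given the past, $(v,u_l)$ and $(u_i,u_l)$ are both uniform in $U_i\times U_l$. Unconditionally, then, $(v,u_l)$ is a uniform pair of vertices of $G$. So the answer about $u_l$ differs from ``none'' with probability exactly $\delta$, and its entropy is at most $\delta\log(3e/\delta)\le3\delta^{2/3}$. By Observation~\ref{obs:game}, at every moment
\[
\E\log\frac N{|U_i|}\le t\left(\log4+3(j-1)\delta^{2/3}\right)\le2t.
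\]
Markov's inequality gives $\Prob(|U_i|<\sqrt N)\le1/8$. Therefore $\Prob(v=u_i)=\E(1/|U_i|)\le1/8+N^{-1/2}\le1/4$. The probability that $v$ is not kept is at most $1/4+(j-1)\delta<1/2$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $G$ be an oriented graph with at most $M$ edges. Let $t_1,t_2,\dots$ be a finite list of positive integers, each at most $(\log M)/96$, and let $J\ge0$ be an integer.
\begin{enumerate}[(i)]
\item If $\sum t_i\ge350\cdot2^{-J/3}\sqrt M$, then there are disjoint sets $X_i$, with $X_i$ being $t_i$-shallow, that cover all but at most $2^{J+1}\sqrt M$ vertices.
\item If $\sum t_i\ge350\sqrt M$, then there are such sets covering all vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Isolated vertices can be added to $X_1$, so we may assume that $G$ has at most $2M$ vertices. At step $i$, remove a largest $t_i$-shallow set $X_i$. Let $N$ be the number of vertices before the step. If $N\ge M^{1/3}$, then Lemma~\ref{lem:shallow} gives
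\[
|X_i|\ge\frac{t_i}{16}\max\left\{1,\left(\frac{N^2}{4M}\right)^{2/3}\right\}.
\]
For $j\ge0$, the steps with $2^{j+1}\sqrt M<N\le2^{j+2}\sqrt M$ remove at most $2^{j+2}\sqrt M$ vertices in total. Their values $t_i$ therefore sum to at most $64\cdot2^{-j/3}\sqrt M$. The sum over $j\ge J$ is less than $311\cdot2^{-J/3}\sqrt M$, which proves (i).

The steps with $M^{1/3}\le N\le2\sqrt M$ add at most $32\sqrt M$ to the sum. Those with $0<N<M^{1/3}$ add at most $M^{1/3}(\log M)/96\le\sqrt M$. This proves (ii).
\end{proof}

The next result completes the proof of Theorem~\ref{thm:order}.

\begin{theorem}
For every fixed $r\ge2$ we have $\ram=\Omega(n^{2r-2}\lambda^2)$.
\end{theorem}

\begin{proof}
Let $m=\lfloor((\log n)/96)^{1/r}\rfloor$, $b=\lfloor n/(rm)\rfloor$ and $M=(b^{r-1}m^r/350)^2$. Then $M=\Theta(n^{2r-2}\lambda^2)$, and in particular $M\ge n$. Extend each vector in $\{0,\dots,b-1\}^{r-1}$ to a vector $a\in\Z^r$ with coordinate sum $(r-1)(b-1)$. The $b^{r-1}$ cubes $ma+\{0,\dots,m-1\}^r$ are pairwise incomparable and lie in $\{0,\dots,n-2\}^r$.

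By Lemma~\ref{lem:cover}(ii), every oriented graph with at most $M$ edges splits into $b^{r-1}$ sets that are $m^r$-shallow. Now apply Observation~\ref{obs:adm}.
\end{proof}

\section{Size-Ramsey of $\Pn$ with many colours}\label{sec:many}

It remains to prove the lower bound in Theorem~\ref{thm:sharp}. A single antichain of boxes is too thin for this purpose, so we use $h=r^2$ consecutive antichains. Fix $0<\eta<1/4$, let $r$ be large in terms of $\eta$, and let $n$ be large.

Put
\[
\kappa=(1-\eta)\sqrt{2\pi/e}\;\lambda/r,\qquad\sigma=n/\kappa,\qquad b=\lceil\log n\rceil.
\]
For the integers $x$ with $|x|\le\sqrt{2r}\,\sigma$, take consecutive intervals of integers $I_x$ of lengths $\lfloor\kappa\varphi(x/\sigma)\rfloor$. These lengths tend to infinity. Their sum is asymptotic to $n\int_{-\sqrt{2r}}^{\sqrt{2r}}\varphi$, so the intervals fit in $\{0,\dots,n-2\}$. A \emph{box} is a set $I_{a_1}\times\dots\times I_{a_r}$ whose index $a\in\Z^r$ satisfies
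\[
0\le\sum_ia_i<h,\qquad r-r^{2/3}\le\frac{|a|^2}{\sigma^2}\le2r,\qquad (a_i\bmod b)\ge h\ \text{ for } i<r.
\]
Its \emph{rank} is $\sum a_i$. Two boxes are \emph{related} if their indices are comparable or equal. Unrelated boxes are incomparable, and distinct boxes of equal rank are unrelated. A \emph{block} is the union of the boxes with given values of $\lfloor a_i/b\rfloor$ for $i<r$. Let $S$ be the union of all boxes.

\begin{lemma}\label{lem:slab}
\leavevmode
\begin{enumerate}[(i)]
\item $|S|=(1-\eta)(1+o_r(1)+o(1))\sqrt{r/e}\,n^{r-1}\lambda$.
\item The boxes related to a given box contain at most $\Delta=\lceil6(1-\eta)^re^{r^{2/3}/2}\log n\rceil$ points in total.
\item The blocks are pairwise incomparable, and each has $O(\log^rn)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
The box with index $a$ has size asymptotic to, and at most,
\[
\kappa^r(2\pi)^{-r/2}e^{-|a|^2/(2\sigma^2)}\le\left(\frac{1-\eta}{er}\right)^re^{r^{2/3}/2}\log n.
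\]
It is related to at most $2\binom{h+r}{r}\le2(e(r+1))^r\le6(er)^r$ boxes. This gives (ii).

For each rank, the vectors $a/\sigma$ lie in a translate of a lattice of covolume $\sqrt r\,\sigma^{1-r}$ in $\one^\perp$, at distance $o(1)$ from that hyperplane. The congruence conditions discard a proportion $o(1)$ of them. Hence a Riemann sum gives
\[
|S|=(1+o(1))\,\frac{h\kappa^r\sigma^{r-1}}{\sqrt{2\pi r}}\;\Prob\left(r-r^{2/3}\le|Z|^2\le2r\right),
\]
where $Z$ is a standard Gaussian vector in $\R^{r-1}$. The probability is $1+o_r(1)$ by Chebyshev's inequality, and (i) follows.

Indices of related boxes differ by less than $h$ in each coordinate, so the congruence conditions put them in the same block. A block has at most $hb^{r-1}$ boxes. This gives (iii).
\end{proof}

We want each point of $S$ to reduce the quantity $s=\sqrt{2|E(G)|}$ by almost $1$. For this, the point must receive an independent set that meets almost $s$ edges. There are many such sets.

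\begin{lemma}\label{lem:tuple}
Let $G$ be an oriented graph with $N$ vertices and $s^2/2>0$ edges, and let $x=N/s$. There is a positive integer $j\le16x/\eta$ such that uniform independent vertices $u_1,\dots,u_j$ are pairwise non-adjacent and satisfy
\begin{equation}\label{eq:deg}
\sum_{i}(d(u_i)+1)\ge(1-\eta)s
\end{equation}
with probability at least $\eta^{17/\eta}/(32x^2)$.
\end{lemma}

\begin{proof}
Note that $x\ge1$. If at least $\eta N/(4x^2)$ vertices have degree at least $s$, take $j=1$. Otherwise these vertices meet at most $\eta s^2/4$ edges.

Choose $u_1,u_2,\dots$ one at a time until~\eqref{eq:deg} holds, each uniformly from outside the set $B$ of earlier vertices and their neighbours. Before each choice $|B|<(1-\eta)s$, so at least $\eta s^2/2$ edges are not contained in $B$. At least $\eta s^2/4$ of them have an end outside $B$ of degree less than $s$. Thus the conditional expectation of $\min\{d(u_i),s\}$ is at least $\eta s/(4x)$.

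These truncated degrees never sum to more than $2s$. So the expected number of choices is at most $8x/\eta$. By Markov's inequality, there is $j\le16x/\eta$ such that exactly $j$ choices are made with probability at least $\eta/(32x)$. Finally, each resulting sequence is at least
\[
\left(1-\frac{1-\eta}x\right)^j\ge\eta^{j/x}\ge\eta^{16/\eta}
\]
times as likely under uniform independent sampling as under this procedure. The first inequality uses the convexity of $y\mapsto\eta^y$ on $[0,1]$.
\end{proof}

The next lemma fills an entire block. It resembles Nikiforov's theorem on logarithmic blow-ups~\cite{Nik}, and its proof is a form of iterated dependent random choice~\cite{FS}.

\begin{lemma}\label{lem:block}
Let $Q$ be a block. Let $G$ be an oriented graph with $N$ vertices and $s^2/2$ edges, where $n\le s\le N\le r^{13}s$. Then there is a set $X\subseteq V(G)$, meeting at least $(1-3\eta)s|Q|$ edges, such that $G[X]$ has an admissible map to $Q$.
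\end{lemma}

\begin{proof}
Take $j\le16r^{13}/\eta$ from Lemma~\ref{lem:tuple}, and let $\mathcal E$ be the event described there. Its probability is at least $\beta=\eta^{17/\eta}/(32r^{26})$. Put
\[
\gamma=\frac\beta{4hj},\qquad K=10j\Delta,\qquad k=\lceil2K/\gamma\rceil.
\]
Then $hjk\le C(\eta)r^{69}\Delta$. Since $\Delta/\log n$ is exponentially small in $r$, we have
\begin{equation}\label{eq:budget}
3^{hjk}\le n^{1/8}\le N^{1/8}.
\end{equation}

Play the game of Section~\ref{sec:pre} with hidden vertices $u_1,\dots,u_j$. First ask for $\lfloor jd(u_l)/(\eta s)\rfloor$, for every $l$. These questions have $O(1)$ possible answers. Then run through the \emph{stages} $(i,p)$, where $1\le i\le j$ and $0\le p<h$, in lexicographic order. At stage $(i,p)$, let $W_{i,p}$ be the current set $U_i$, and draw $k$ independent uniform \emph{samples} from it. For each sample $v$ and each $l$, ask whether $v\to u_l$, or $u_l\to v$, or neither.

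A \emph{constraint} at this stage is a pair $(w,l)$ with $w\in V(G)$ and $l\ge i$. A vertex $v$ \emph{satisfies} it if $l>i$ and $v,w$ are non-adjacent, or if $l=i$ and there is no edge $w\to v$. We claim that, with positive probability, $\mathcal E$ occurs and the following hold at every stage.
\begin{enumerate}[(a)]
\item $|W_{i,p}|\ge N^{3/4}$.
\item If a list of at most $j\Delta$ constraints is satisfied by at least $K$ of the $k$ samples, then it is satisfied by at least $\sqrt N$ vertices of $W_{i,p}$.
\item At least $K$ samples satisfy all of $(u_i,i),\dots,(u_j,j)$.
\end{enumerate}

By Observation~\ref{obs:game} and~\eqref{eq:budget}, we always have $\E(1/|U_i|)=O(N^{-7/8})$. So (a) fails with probability $o(1)$.

Suppose that (a) holds at a given stage. There are at most $(2N+1)^{j\Delta}\le N^{2j\Delta}$ inequivalent lists. By the union bound, (b) fails at that stage with probability at most $N^{2j\Delta}2^kN^{-K/4}=o(1)$.

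For (c), condition on the past and on the hidden vertices other than $u_i$. Then $u_i$ is uniform in $W=W_{i,p}$. Let $Y$ consist of the vertices of $W$ that are adjacent to no $u_l$ with $l>i$. On $\mathcal E$ we have $u_i\in Y$. Let $Y'$ be the set of $y\in Y$ such that fewer than $\gamma|W|$ vertices of $Y$ fail to be out-neighbours of $y$. If $Y'$ is nonempty, one of its vertices has at most $|Y'|/2$ out-neighbours in $Y'$. Hence $|Y'|\le2\gamma|W|$. If $u_i\in Y\setminus Y'$, then each sample independently satisfies the constraints in (c) with probability at least $\gamma$. By Chernoff's bound, the probability that $\mathcal E$ occurs and (c) fails at some stage is at most $hj(2\gamma+e^{-K/4})=\beta/2+o(1)$. This proves the claim, and we fix such an outcome.

\smallskip

We now put $j$ vertices at every point of $Q$, one from each of $j$ \emph{layers}. Go through the stages in reverse order. At stage $(i,p)$ we fill layer $i$ of the boxes of rank $p$, one box at a time, using vertices of $W_{i,p}$.

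For the current box, list the pairs $(w,l)$ such that $w$ has already been placed in layer $l$ of a related box. There are at most $j\Delta$ of them. Each such $w$ came from the set $W_{l,p'}$ of a later stage, so it has the same relation as $u_l$ to every sample of stage $(i,p)$. By (c) and (b), at least $\sqrt N$ vertices of $W_{i,p}$ satisfy the list. At least $\sqrt N/2\ge2^\Delta$ of them are unused.

Any $2^\Delta$ vertices contain an acyclic set of size $\Delta$: complete them to a tournament, pick a vertex, and continue in the larger of its two neighbourhoods. So we can choose an acyclic set with as many vertices as the box has points, and place it bijectively as in Observation~\ref{obs:adm}(iii).

The resulting map is admissible. Vertices in different layers of related boxes are non-adjacent. Within a layer, an edge between distinct related boxes goes from the lower rank to the higher one.

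Let $X$ be the set of placed vertices. By the first questions, a vertex in layer $i$ has degree at least $d(u_i)-\eta s/j$. By~\eqref{eq:deg} and Lemma~\ref{lem:slab}(iii), the number of edges meeting $X$ is at least
\[
|Q|\big((1-2\eta)s-j\big)-(j|Q|)^2\ge(1-3\eta)s|Q|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Define $M$ by $\sqrt{2M}=(1-4\eta)|S|$, and let $G$ be an oriented graph with at most $M$ edges. We place its vertices in $S$ in three phases, using each block at most once.

In every block, select a rank that contains at least a $1/h$ fraction of its points. All selected boxes are pairwise incomparable, and each has at most $\Delta\le(\log n)/96$ points. Reserve two disjoint families of blocks, each having at least $350\sqrt M/r^3$ points in its selected boxes. This can be done using at most $700\sqrt M/r+o(|S|)\le\eta|S|/2$ points of $S$.

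First apply Lemma~\ref{lem:cover}(i) with $r^9\le2^J<2r^9$, taking the $t_i$ to be the sizes of the selected boxes in the first family. Place the shallow sets in these boxes. At most $r^{10}\sqrt M$ vertices remain.

Next, let the remaining graph have $s^2/2$ edges. As long as $s\ge\sqrt M/r^3$, apply Lemma~\ref{lem:block} with a new unreserved block $Q$, and remove the placed vertices. Since $\sqrt{s^2-2y}\le s-y/s$, this decreases $s$ by at least $(1-3\eta)|Q|$. The blocks used in this phase therefore contain at most $\sqrt{2M}/(1-3\eta)\le(1-\eta)|S|$ points, so we do not run out of blocks.

Finally, at most $M/r^6$ edges remain. By Lemma~\ref{lem:cover}(ii), applied with $M/r^6\ge n$ in place of $M$, the remaining vertices can be placed in the selected boxes of the second family.

The blocks are pairwise incomparable, so Observation~\ref{obs:adm} gives $G\not\to(\Pn)_r$. Thus $\ram>M$, and by Lemma~\ref{lem:slab}(i),
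\[
M=(1-4\eta)^2(1-\eta)^2\,(1+o_r(1)+o(1))\,\frac r{2e}\,n^{2r-2}(\log n)^{2/r}.
\]
Taking $\eta$ small in terms of $\eps$ completes the proof.
\end{proof}

\end{document}
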